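\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}

\title[Reduct�ions to partition matroids]{Reductions to partition matroids for minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every proper minor-closed class of $\bF_p$-representable matroids, each $k$-colourable matroid is the union of $O(1)$ sets that reduce to $k$-colourable partition matroids. Over any finite field, a minor-closed class has such decompositions if and only if it omits some projective geometry over the prime subfield. The proof follows a strategy of Huynh and Nelson, but does not assume the matroid minors structure theorem.

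We deduce that the same condition characterizes the minor-closed classes with constant-factor online contention resolution under pairwise independence. These classes also satisfy constant-factor prophet inequalities for pairwise independent values.
\end{abstract}

\maketitle

\section{Introduction}

A common way to cope with a matroid constraint is to replace it by a stricter one of the form `take at most one element from each block'. Let $M$ be a matroid. We call a partition of a set $A\subseteq E(M)$ into blocks \emph{safe} if every subset of $A$ with at most one element in each block is independent in $M$. The associated partition matroid is known as a \emph{reduction} of $M|A$. A matroid is \emph{$k$-colourable} if its ground set is the union of $k$ independent sets. The following conjecture says that a reduction need not be much harder to colour than the original matroid.

\begin{conjecture}[B\'erczi, Schwarcz, and Yamaguchi \cite{BSY}]\label{bsy}
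The ground set of every $k$-colourable matroid has a safe partition into blocks of size at most $2k$.
\end{conjecture}

It holds for graphic matroids, paving matroids and gammoids \cite{BSY}. Work on colouring intersections of matroids \cite{IMP,LMP} led to a weaker requirement. A loopless matroid is \emph{$(b,c)$-decomposable} if, whenever it is $k$-colourable, its ground set can be partitioned into blocks of size at most $ck$ so that every set with at most one element in each block is $b$-colourable. Abdolazimi, Karlin, Klein, and Oveis Gharan \cite{AKKO} disproved Conjecture~\ref{bsy}. Leichter, Moseley, and Pruhs \cite{LMP} showed that even $(b,c)$-decomposability fails for all constants $b$ and $c$. Both papers use binary projective geometries.

The situation in online selection is similar. Let $x$ be a point of the independence polytope $P(M)$, and let each element $e$ be \emph{active} with probability $x_e$. An \emph{online contention resolution scheme} \cite{FSZ} knows $M$ and $x$, learns one element at a time which elements are active, and irrevocably selects an independent set of active elements. It is \emph{$\beta$-selectable} if each $e$ is selected with probability at least $\beta x_e$. When the elements are active independently, every matroid has a scheme with constant $\beta$. Dughmi, Kalayci, and Patel \cite{DKP} showed that this is false, already for binary matroids, if only \emph{pairwise} independence is assumed. On the positive side, Gupta, Hu, Kehne, and Levin \cite{GHKL} obtained constant $\beta$ under pairwise independence for uniform, laminar, graphic, cographic, transversal and regular matroids.

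These results leave open which classes of matroids behave well in either sense, and whether projective geometries are the only obstruction over a finite field. We settle both questions for minor-closed classes over finite fields.

\subsection{Our Results}
Throughout, $q$ is a power of a prime $p$, and $t$ is a positive integer. Let $\cM(q,t)$ be the class of $\bF_q$-representable matroids with no $\PG(t-1,p)$-minor. Every proper minor-closed class of $\bF_p$-representable matroids lies in $\cM(p,t)$ for some $t$. Examples are the regular, even-cycle, even-cut and dyadic matroids, and the matroids of integer matrices with subdeterminants bounded by a constant. The \emph{weight} of a set $A$ is $x(A)=\sum_{e\in A}x_e$. The following is our main theorem.

\begin{theorem}\label{main}
There is an integer $c=c(q,t)$ such that, for every loopless $M\in\cM(q,t)$ and every $x\in P(M)$, the set $E(M)$ can be partitioned into at most $c$ sets, each having a safe partition into blocks of weight at most $1$.
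\end{theorem}

If $M$ is $k$-colourable, then the constant vector $1/k$ lies in $P(M)$, and the blocks have size at most $k$. In particular, $M$ is $(c,1)$-decomposable. The excluded minor cannot be dispensed with.

\begin{theorem}\label{equiv}
For a minor-closed class $\cM$ of $\bF_q$-representable matroids, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cM\subseteq\cM(q,t)$ for some $t$.
\item[(b)] For some $b$ and $c$, all loopless matroids in $\cM$ are $(b,c)$-decomposable.
\item[(c)] For some $\beta>0$, all matroids in $\cM$ have $\beta$-selectable online contention resolution schemes under pairwise independence.
\end{enumerate}
If these hold, then $\cM$ satisfies a constant-factor prophet inequality for pairwise independent values.
\end{theorem}

Most of the work goes into the next theorem. It extends the fact that a graph has a cut of at most average degree, and may be useful elsewhere.

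\begin{theorem}\label{light}
There are integers $k_0,n_0,a$, depending only on $q$ and $t$, with the following property. If $M\in\cM(q,t)$ is vertically $k_0$-connected and has an $M(K_{n_0})$-minor, then for every $x\in\mathbb{R}_{\ge0}^{E(M)}$, some cocircuit of $M$ has weight at most $a\,x(E(M))/r(M)$.
\end{theorem}

\subsection{Our Methods}
Our plan comes from the work of Huynh and Nelson \cite{HN} on the matroid secretary problem. They treat `sparse' and `graph-like' matroids separately, and show that their guarantee survives a bounded number of lifts and projections. They then remove the leaves of a tree-decomposition one by one, observing that contracting everything outside a leaf amounts to boundedly many projections. Their tree-decomposition is supplied by a structural hypothesis of Geelen, Gerards, and Whittle (see \cite{GGW15}), whose proof, as far as we know, is unpublished.

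We keep this plan, but find the leaves ourselves. A dual form of Mader's argument for highly connected subgraphs \cite{Mader} gives a highly connected contraction of small weight. If it has no large clique minor, it is sparse. Otherwise, Theorem~\ref{light} shows that it is graph-like in the only sense we need.

Theorem~\ref{light} is among the things that the announced structure theory predicts, as is the principle that a large clique and a large dual clique that are well linked force a projective geometry. The usual difficulty is that the two minors compete for the same elements. We avoid it by showing that a clique minor can be obtained while a constant fraction of the rank is left untouched (Lemma~\ref{fraction}). If all cocircuits are heavy, then this leftover part contains the dual clique.

\subsection{Limitations and Related Results}
The constant in Theorem~\ref{main} is enormous, and we make no claims about running time. Our partitions depend on $x$, so we do not obtain the weight-oblivious \emph{partition property} of \cite{BDGIT}. We also do not know whether one safe partition suffices in general, although we note in Section~\ref{sec:basic} that it does when a cographic matroid is excluded.

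\begin{conjecture}
There is a constant $c=c(q,t)$ such that the ground set of every $k$-colourable matroid in $\cM(q,t)$ has a safe partition into blocks of size at most $ck$.
\end{conjecture}

Pashkovich and Sayutina \cite{PS} applied the method of \cite{HN} to non-adaptive prophet inequalities, assuming the structural hypothesis. The matroid secretary conjecture itself was recently proved by Singla \cite{Singla}, and intersections of general matroids can now be coloured without reductions \cite{AMPSZ}. Those two results apply equally to projective geometries, for which Theorem~\ref{main} is false.

\subsection{Outline of Paper}
Section~\ref{sec:prelim} collects the matroid theory that we use. Section~\ref{sec:basic} treats the two basic classes, and Section~\ref{sec:lifts} shows that cliques withstand lifts and projections. In Section~\ref{sec:link} we link a clique to a dual clique and prove Theorem~\ref{light}. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{equiv} in Section~\ref{sec:pairwise}.

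\section{Matroid Basics}\label{sec:prelim}

Our terminology is that of Oxley \cite{Oxley}. All matroids are $\bF_q$-representable, and all constants may depend on $q$. We identify elements with their vectors in a fixed representation, and write $\spn{X}$ for the span of $X$. Thus $M/C$ is represented by the same vectors modulo $\spn{C}$. The polytope $P(M)$ consists of the vectors $x\ge0$ with $x(A)\le r(A)$ for all $A$. By Edmonds' covering theorem, $M$ is $k$-colourable if and only if $|A|\le k\,r(A)$ for all $A$.

We write $B_n$ for $M(K_{n,n})$, which is a restriction of $M(K_{2n})$. Graphic matroids are uniquely representable \cite[Section 6.6]{Oxley}. That is, up to scaling the vectors and applying a linear isomorphism, every representation is the signed incidence matrix of the graph.

The \emph{connectivity function} of a matroid $M$ on $E$ is
\[
\lambda_M(X)=\dim\bigl(\spn{X}\cap\spn{E-X}\bigr)=r_M(X)+r_{M^*}(X)-|X|.
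\]
It is symmetric, submodular and invariant under duality. Deleting or contracting an element lowers it by $0$ or $1$. For disjoint sets $S$ and $T$, let $\kappa_M(S,T)$ be the minimum of $\lambda_M(X)$ over $S\subseteq X\subseteq E-T$.

\begin{lemma}\label{rigid}
If $N$ is a minor of $M$ and $A\subseteq E(N)$ satisfies $\lambda_N(A)=\lambda_M(A)$, then $N|A=M|A$ and $N^*|A=M^*|A$.
\end{lemma}
\begin{proof}
Neither the rank nor the dual rank of $A$ can increase in a minor, so both are unchanged. A contraction that preserves the rank of $A$ preserves the restriction to $A$.
\end{proof}

We use Tutte's linking theorem in the form given in \cite{GGW07}.

\begin{theorem}\label{tutte}
If $S,T\subseteq E(M)$ are disjoint, then $M$ has a minor $N$ on $S\cup T$ with $N|S=M|S$, $N|T=M|T$ and $\lambda_N(S)=\kappa_M(S,T)$.
\end{theorem}

A matroid is \emph{vertically $k$-connected} if, whenever $\lambda(X)\le k-2$, one of $X$ and $E-X$ is spanning. The other set then has rank $\lambda(X)$. Since $K_{m,m}$ is $m$-connected, $B_m$ is vertically $m$-connected \cite[Section 8.6]{Oxley}. A simple graph of rank at most $\ell$ has at most $\ell^2$ edges, so we obtain the following.

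\begin{lemma}\label{small}
Let $m\ge\ell+2$ and $N\in\{B_m,B_m^*\}$. If $\lambda_N(X)\le\ell$, then $X$ or its complement has at most $\ell^2$ elements.
\end{lemma}

\section{Sparse and Graph-like Matroids}\label{sec:basic}

Our two basic classes are obtained by excluding a clique and by excluding a dual clique. The first class is sparse.

\begin{theorem}[Geelen and Whittle \cite{GW}]\label{sparse}
For each $n$ there is an integer $d$ such that every simple $\bF_q$-representable matroid $M$ with no $M(K_n)$-minor satisfies $|E(M)|\le d\,r(M)$.
\end{theorem}

For the second class we need Haussler's packing lemma \cite{Haussler} for set systems with linearly many traces; see \cite{Mustafa} for a short proof. The weighted version follows by duplicating points.

\begin{theorem}\label{packing}
For each $d$ there is an $h$ with the following property. Let $\mu$ be a non-negative weighting of a finite set $U$, and let $A_1,\dots,A_j\subseteq U$, where $j\ge2$. Suppose that, for each non-empty $Y\subseteq U$, there are at most $d|Y|$ distinct sets among the $A_i\cap Y$. Then $\mu(A_i\triangle A_{i'})\le h\,\mu(U)/j$ for some $i\ne i'$.
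\end{theorem}

The idea of applying this to a standard representation, together with Theorem~\ref{sparse}, is due to Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{DHKMU}.

\begin{lemma}\label{graphlike}
For each $n$ there is an $a_0$ such that, if $M$ has rank $r\ge1$ and no $B_n^*$-minor, then for every $x\ge0$ some cocircuit of $M$ has weight at most $a_0\,x(E)/r$.
\end{lemma}
\begin{proof}
If $r\le2$, any cocircuit will do, so assume $r\ge3$. Take a standard representation with respect to a basis $B$, and let $\varphi_b\in\bF_q^E$ be the row indexed by $b\in B$. For non-empty $Y\subseteq E-B$, the vectors $\varphi_b|_Y$ together with the unit vectors represent $(M|(B\cup Y))^*$. This matroid has rank $|Y|$ and no $M(K_{2n})$-minor. By Theorem~\ref{sparse}, there are at most $qd|Y|$ distinct vectors $\varphi_b|_Y$, where $d$ depends only on $q$ and $n$.

At least $r/2$ elements $b\in B$ have $x_b\le2x(E)/r$. Apply Theorem~\ref{packing} to the corresponding sets $\{(e,\varphi_b(e)):e\in E-B\}$, with $U=(E-B)\times\bF_q$ and $\mu(e,\alpha)=x_e$. We find two such elements $b\ne b'$ for which the set of $e\in E-B$ with $\varphi_b(e)\neq\varphi_{b'}(e)$ has weight at most $hq\,x(E)/r$. The support of $\varphi_b-\varphi_{b'}$ contains a cocircuit and has weight at most $(hq+4)\,x(E)/r$.
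\end{proof}

If such an $M$ is $k$-colourable, then it has a cocircuit of size at most $a_0k$. Making this cocircuit a block and repeating in the complementary hyperplane gives a safe partition of $E$ into blocks of size at most $a_0k$.

\section{Lifts and Projections}\label{sec:lifts}

A \emph{projection} of a set of vectors is obtained by reducing modulo a subspace, and a \emph{lift} is the reverse operation. In this section we show how to recover a clique after either one. We start with lifts.

\begin{lemma}\label{lift}
Let $S$ be a set of vectors, indexed by the edges of $K_{n,n}$, that represents $B_n$ modulo a subspace $W$. Then there is a map $w\colon S\to W$ with the following property. If $W'$ is a subspace of $W$ and $w$ is constant modulo $W'$ on $S'\subseteq S$, then $S'$ represents $B_n|S'$ modulo $W'$.
\end{lemma}
\begin{proof}
Direct all edges from one side of $K_{n,n}$ to the other, and let $\chi_e$ be the signed incidence vector of $e$. By unique representability, after scaling there is a linear map $\sigma$ with $w(e):=e-\sigma(\chi_e)\in W$ for all $e\in S$. Forests are independent modulo $W$, and hence modulo $W'$. Around a cycle in $S'$, the alternating sum of the vectors $e$ equals the alternating sum of the vectors $w(e)$. The latter lies in $W'$, because the two signs occur equally often.
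\end{proof}

Recall the bipartite Ramsey theorem: for all $m$ and $j$, every $j$-colouring of the edges of a large enough $K_{n,n}$ has a monochromatic $K_{m,m}$. Applying it to one contracted element at a time frees a constant fraction of them.

\begin{lemma}\label{fraction}
For each $m\geq 1$ there are $n$ and $\delta>0$ such that every matroid $M$ with a $B_n$-minor has disjoint sets $C$ and $S$ with $(M/C)|S\cong B_m$ and $r(M/(C\cup S))\ge\delta\,r(M)$.
\end{lemma}
\begin{proof}
Let $n>m$ be given by the bipartite Ramsey theorem for $q$ colours, and let $\delta=\binom nm^{-2}$. Write $B_n=(M/C_0)|S_0$, where $C_0$ is independent and $C_0\cup S_0$ is spanning. Let $w\colon S_0\to\spn{C_0}$ be given by Lemma~\ref{lift}, and express its values in the basis $C_0$.

For each $c\in C_0$, the $c$-coordinate of $w$ is constant on some copy of $K_{m,m}$. So one copy, with edge set $S$, serves for all $c$ in a set $C_1\subseteq C_0$ with $|C_1|\ge\delta|C_0|$. Put $C=C_0-C_1$. Then $w$ is constant on $S$ modulo $\spn{C}$, so $(M/C)|S\cong B_m$. Finally,
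\[
r(M/(C\cup S))=|C_1|+2(n-m)\ge\delta\bigl(|C_0|+2n-1\bigr)=\delta\,r(M).\qedhere
\]
\end{proof}

We turn to projections.

\begin{lemma}\label{projection}
For all $\ell$ and $h$, the following holds for all large $n$. Let $S$ represent $B_n$, and let $Z$ be a subspace of $\spn{S}$ of dimension $j\le\ell$.
\begin{enumerate}
\item[(i)] There is a set $S_0\subseteq S$ such that $\spn{S}=\spn{S_0}\oplus Z$ and $B_n/S_0$ has an $M(K_{j+1})$-restriction.
\item[(ii)] There is a set $S_1\subseteq S$ such that $Z\subseteq\spn{S_1}$ and $B_n/S_1$ has an $M(K_{h+1})$-restriction.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $S$ to be the signed incidence vectors in $\bF_q^V$, where $V=V(K_{n,n})$. The \emph{type} of $v\in V$ is the functional $z\mapsto z_v$ on $Z$. There are at most $q^\ell$ types. Choose vertices $v_1,\dots,v_j$ whose types form a basis of the dual space of $Z$.

Call a set \emph{neutral} if it consists of $p$ vertices of equal type from one side and $p$ vertices of equal type from the other. The types in a neutral set sum to zero. As $n$ is large, there are $\max(\ell,h)$ disjoint neutral sets $U_1,U_2,\dots$ that avoid $v_1,\dots,v_j$ and leave a further vertex on each side.

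Suppose that $V_0,\dots,V_i$ partition $V$ and each meets both sides. These sets are connected and pairwise adjacent, so contracting the edges inside them leaves $K_{i+1}$ with parallel edges. The contracted edges span the kernel of the surjection
\[
\spn{S}\to\bF_q^i,\qquad z\mapsto\Bigl(\sum_{v\in V_1}z_v,\dots,\sum_{v\in V_i}z_v\Bigr).
\]
For (i), take $i=j$ and $V_g=U_g\cup\{v_g\}$ for $1\le g\le j$. The map is then bijective on $Z$. For (ii), take $i=h$ and $V_g=U_g$ for $1\le g\le h$. The map then vanishes on $Z$.
\end{proof}

\begin{lemma}\label{sum}
For each $m\geq1$ there is an $n'$ such that, if $L$ is a matroid with $L|S\cong B_m$ and $L/S\cong B_{n'}^*$ for some $S$, then $L$ has a $(B_m\oplus B_m^*)$-minor.
\end{lemma}
\begin{proof}
Let $T=E(L)-S$, and work in a representation of $L^*$. We have $L^*|T\cong B_{n'}$ and $L^*/T\cong B_m^*$. The space $Z=\spn{S}\cap\spn{T}$ has dimension $\lambda_L(S)\le2m-1$. For large $n'$, Lemma~\ref{projection}(ii) gives $T_1\subseteq T$ such that $Z\subseteq\spn{T_1}$ and $(L^*|T)/T_1$ has a $B_m$-restriction. Now $\spn{S\cup T_1}\cap\spn{T}=\spn{T_1}$, so $L^*/T_1$ is the direct sum of $L^*/T$ and $(L^*|T)/T_1$. The lemma follows by duality.
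\end{proof}

\section{Highly Connected Matroids} \label{sec:link}

We first show that a clique and a dual clique joined across their full rank contain a projective geometry. Informally, one of them can add vectors and the other can identify them.

\begin{lemma}\label{geometry}
For each $t$ there is an $\ell\geq1$ with the following property. If $E(L)$ is partitioned into $K$ and $K'$, where $L|K\cong L^*|K'\cong M(K_{\ell+1})$ and $\lambda_L(K)=\ell$, then $L$ has a $\PG(t-1,p)$-minor.
\end{lemma}
\begin{proof}
Let $R=p^{t+1}q^{t^2}$, choose $g$ with $Rq^t\bigl(\tfrac{t}{t+1}\bigr)^g<1$, and put $\ell=gR$.

Since $\lambda_L(K')=r_{L^*}(K')=r_L(K)$, the set $K'$ is a basis of $L$. We take it as the standard basis of $\bF_q^{K'}$ and put $Z=\spn{K}$. As $L/K\cong M^*(K_{\ell+1})$, the space $Z$ is the row space of a representation of $M(K_{\ell+1})$. So, after scaling, $K'$ is the edge set of a complete graph on $\{0,\dots,\ell\}$, and the signed stars $s_1,\dots,s_\ell$ at the vertices $1,\dots,\ell$ form a basis of $Z$.

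Let $A_1,\dots,A_j$ be disjoint non-empty subsets of $\{1,\dots,\ell\}$. Choose a spanning tree $\Theta\subseteq K'$ in which each $A_i$ is a component after removing the vertex $0$, and let $y_i\in\Theta$ join $A_i$ to $0$. Contracting $K'-\Theta$ erases those coordinates and maps $Z$ isomorphically onto $\bF_q^\Theta$. It sends $\sum_{v\in A_i}s_v$ to $\pm y_i$. Thus:
\begin{equation}\label{add}
\text{$L$ has a minor represented by $K$ and the vectors $\textstyle\sum_{v\in A_i}s_v$, for $1\le i\le j$.}
\end{equation}

After scaling, $K$ consists of the vectors $\varepsilon_i$ and $\varepsilon_i-\varepsilon_{i'}$ for a basis $\varepsilon_1,\dots,\varepsilon_\ell$ of $Z$. Define a linear map $\pi\colon Z\to\bF_q^t$ by choosing each $\pi(\varepsilon_i)$ independently and uniformly from the zero vector and the $t$ unit vectors. The kernel of $\pi$ is spanned by elements of $K$, so applying $\pi$ is a contraction.

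Divide $s_1,\dots,s_\ell$ into $R$ groups of size $g$. Fix a group and a non-zero functional $\psi$ on $\bF_q^t$. The values $\psi\pi(\varepsilon_i)$ are independent, and each takes any given value with probability at most $t/(t+1)$. If $\psi\pi$ vanishes on the group, then these values satisfy $g$ independent linear equations, which determine $g$ of them from the others. This has probability at most $(t/(t+1))^g$. By the choice of $g$, we can therefore fix $\pi$ so that the image of every group spans $\bF_q^t$.

There are at most $q^{t^2}$ ordered bases of $\bF_q^t$, so some basis $u_1,\dots,u_t$ is contained in the images of $p^{t+1}$ groups. Reserve $p$ of these groups for each non-zero $\alpha\in\{0,\dots,p-1\}^t$. From them choose a set $A_\alpha$ indexing $\alpha_i$ vectors with image $u_i$, for each $i$. Apply \eqref{add} to the sets $A_\alpha$, and then apply $\pi$. The resulting minor contains all non-zero $\bF_p$-combinations of $u_1,\dots,u_t$, and so has a $\PG(t-1,p)$-restriction.
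\end{proof}

The next lemma puts one side of a separation into the form that Lemma~\ref{geometry} requires.

\begin{lemma}\label{side}
For each $\ell$ there is an $s>\ell$ with the following property. Let $(X,Y)$ be a partition of $E(M)$ with $\lambda_M(X)=\ell$, and let $S\subseteq X$ satisfy $M|S\cong B_s$ and $\kappa_M(S,Y)=\ell$. Then, for some $K\subseteq S$, there is a minor $M_1$ of $M$ on $K\cup Y$ with $M_1|K\cong M(K_{\ell+1})$ and $\lambda_{M_1}(Y)=\ell$.
\end{lemma}
\begin{proof}
By Theorem~\ref{tutte} we may assume that $X=S$. Apply Lemma~\ref{projection}(i) with $Z=\spn{S}\cap\spn{Y}$. In $M/S_0$ there is a clique $K\subseteq S$ of rank $\ell$, and $Y$ spans it because $\spn{S}=\spn{S_0}\oplus Z$. Take $M_1=(M/S_0)|(K\cup Y)$.
\end{proof}

\begin{lemma}\label{link}
For each $t$ there are $\ell$ and $m$ such that every vertically $(\ell+1)$-connected matroid $M$ with a $(B_m\oplus B_m^*)$-minor has a $\PG(t-1,p)$-minor.
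\end{lemma}
\begin{proof}
Take $\ell$ from Lemma~\ref{geometry} and $s$ from Lemma~\ref{side}. Let $m\ge\ell^2+\ell+2$ be large enough that every $q^\ell$-colouring of $K_{m-\ell^2,m-\ell^2}$ has a monochromatic $K_{s,s}$. Fix a minor $N=N_1\oplus N_2$ of $M$, with $N_1\cong B_m$ on $E_1$ and $N_2\cong B_m^*$ on $E_2$.

We consider minors $M'$ of $M$ from which $N$ can be obtained by removing the elements outside $E(N)$. Call $X\subseteq E(M')$ \emph{splitting} if $|E_1-X|\le\ell^2$ and $|E_2\cap X|\le\ell^2$. Lemma~\ref{small}, applied to $N_1$ and $N_2$, gives
\begin{equation}\label{split}
\text{if $\lambda_{M'}(X)\le\ell$, $|E_1\cap X|>\ell^2$ and $|E_2-X|>\ell^2$, then $X$ is splitting.}
\end{equation}
A splitting set has rank at least $r(N_1)-\ell^2>\ell$, and its complement has rank at least $r(N_2)-\ell^2>\ell$. So every splitting set of $M$ has connectivity at least $\ell$. Choose $M'$ minimal with this property. Since $\lambda_N(E_1)=0$, we have $M'\ne N$.

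Call a splitting set $X$ of $M'$ \emph{tight} if $\lambda_{M'}(X)=\ell$. Let $e\in E(M')-E(N)$. We can delete or contract $e$ while keeping $N$, and by minimality this creates a splitting set $X$ of connectivity less than $\ell$. Both $X$ and $X\cup\{e\}$ are then tight in $M'$. So $e$ is outside one tight set and inside another.

If $X$ and $X'$ are tight, then $X\cap X'$ and $X\cup X'$ satisfy the two size conditions in \eqref{split}. Hence both have connectivity at least $\ell$, and by submodularity both are tight. Let $X$ be the smallest tight set, and let $Y$ be the complement of the largest. These sets are disjoint, and by the previous paragraph both lie in $E(N)$.

Write $N=M'/C\backslash D$. Then $X$ represents $N|X$ modulo $W=\spn{X}\cap\spn{C}$, and $\dim W\le\lambda_{M'}(X)=\ell$. Also, $X\cap E_1$ contains the edges of a $K_{m-\ell^2,m-\ell^2}$. By Lemma~\ref{lift} with $W'=0$ and the choice of $m$, there is a set $S\subseteq X\cap E_1$ with $M'|S\cong B_s$. Dually, there is a set $T\subseteq Y\cap E_2$ with $(M')^*|T\cong B_s$. As $s>\ell$, it follows from \eqref{split} that $\kappa_{M'}(S,T)=\ell$.

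Let $\overline X=E(M')-X$. By Lemma~\ref{side}, $M'$ has a minor $M_1$ on $K\cup\overline X$ with $M_1|K\cong M(K_{\ell+1})$ and $\lambda_{M_1}(\overline X)=\ell$. By Lemma~\ref{rigid}, every subset of $\overline X$ has the same rank and dual rank in $M_1$ as in $M'$, and so the same connectivity. Thus $M_1^*|T\cong B_s$ and $\kappa_{M_1}(T,K)=\ell$.

We may therefore apply Lemma~\ref{side} to $M_1^*$ and the partition $(\overline X,K)$. This gives a minor $L$ of $M_1$ on $K'\cup K$ with $L^*|K'\cong M(K_{\ell+1})$ and $\lambda_L(K)=\ell$. By Lemma~\ref{rigid}, $L|K=M_1|K$. Lemma~\ref{geometry} completes the proof.
\end{proof}

We are now able to find a light cocircuit.

\begin{proof}[Proof of Theorem~\ref{light}]
Take $\ell$ and $m$ from Lemma~\ref{link}. For this $m$, take $n$ and $\delta$ from Lemma~\ref{fraction}, and $n'$ from Lemma~\ref{sum}. Let $a_0$ be given by Lemma~\ref{graphlike} for $n'$. Put $k_0=\ell+1$, $n_0=2n$ and $a=\lceil a_0/\delta\rceil$.

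By Lemma~\ref{fraction}, there are sets $C$ and $S$ such that $(M/C)|S\cong B_m$ and $M_1=M/(C\cup S)$ has rank at least $\delta\,r(M)$. Suppose that $(M_1/C')|T\cong B_{n'}^*$, where $C'$ is independent in $M_1$. Let $L=(M/(C\cup C'))|(S\cup T)$. The independence of $C'$ gives $L|S=(M/C)|S\cong B_m$, and clearly $L/S\cong B_{n'}^*$. By Lemmas~\ref{sum} and~\ref{link}, $M$ has a $\PG(t-1,p)$-minor, a contradiction.

So $M_1$ has no $B_{n'}^*$-minor. By Lemma~\ref{graphlike}, it has a cocircuit of weight at most $a_0\,x(E(M))/(\delta\,r(M))$. Every cocircuit of $M_1$ is a cocircuit of $M$.
\end{proof}

\section{Proper Minor-Closed Classes}\label{sec:main}

It remains to peel off one leaf at a time. The additive term $k_0$ in \eqref{leaf} below pays for the projections incurred by contracting one side of a small separation.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k_0,n_0,a$ from Theorem~\ref{light}, and let $d$ be given by Theorem~\ref{sparse} for $n_0$. Put $c=\max\{d,\,2a(k_0+1)+1\}$. We must partition $E=E(M)$ into blocks of weight at most $1$ and give each block one of $c$ colours, so that the blocks of each colour form a safe partition of their union.

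We use induction on $|E|$, the empty case being trivial. It suffices to find a flat $F\ne E$ and such a coloured partition of $E-F$ that is safe in $M/F$. Indeed, induction applies to $M|F$, and the union of an independent set of $M|F$ with an independent set of $M/F$ is independent in $M$.

In particular, we are done if $M$ has a cocircuit of weight at most $a(k_0+1)$. Take $F$ to be its complement, so that $M/F$ is loopless of rank $1$. Starting from singletons, merge blocks while their weights stay at most $1$. At most one of the final blocks has weight at most $\frac12$, so there are at most $c$ blocks, and we give them distinct colours.

Choose a maximal flat $F\ne E$ subject to
\begin{equation}\label{leaf}
x(E-F)\le r(M/F)+k_0.
\end{equation}
The empty flat satisfies \eqref{leaf}, so $F$ exists. Let $Q=M/F$ and $\rho=r(Q)\geq1$. The matroid $Q$ is loopless. By maximality, every flat $G$ of $Q$ other than $\emptyset$ and $E(Q)$ satisfies
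\begin{equation}\label{max}
x(E(Q)-G)>\rho-r_Q(G)+k_0 .
\end{equation}

We claim that $Q$ is vertically $k_0$-connected. Otherwise, $E(Q)$ has a partition $(X,Y)$ into non-spanning sets with $\lambda_Q(X)\le k_0$. Applying \eqref{max} to $\cl_Q(X)$ and $\cl_Q(Y)$ gives
\[
x(Y)+x(X)>2\rho-r_Q(X)-r_Q(Y)+2k_0=\rho-\lambda_Q(X)+2k_0\ge\rho+k_0,
\]
contrary to \eqref{leaf}.

If $\rho=1$, then $E-F$ is a cocircuit of $M$ of weight at most $k_0+1$. If $Q$ has an $M(K_{n_0})$-minor, then Theorem~\ref{light} gives a cocircuit of $Q$, and hence of $M$, of weight at most $a(\rho+k_0)/\rho\le a(k_0+1)$. In both cases we are done.

So assume that $\rho\ge2$ and that $Q$ has no $M(K_{n_0})$-minor. Take the parallel classes of $Q$ as blocks. By \eqref{leaf} and \eqref{max}, each has weight less than $1$. Theorem~\ref{sparse} applies to every restriction of the simplification of $Q$, so the simplification is $d$-colourable. Such a colouring is a colouring of the blocks in which each colour class is safe in $Q$.
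\end{proof}

\section{Pairwise Independence} \label{sec:pairwise}

We conclude with the characterization. The rank-one scheme used below is standard (see \cite{DKP,GHKL}). The two lower bounds adapt the binary examples of \cite{LMP} and \cite{DKP} to every prime.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Assume (a). We have already seen that Theorem~\ref{main} implies (b). For (c), discard the loops and apply Theorem~\ref{main} to $x$. Choose one of the $c$ colours uniformly at random, and mark each element of that colour independently with probability $\frac12$. Select a marked active element whenever nothing in its block has been selected. The output is independent.

Condition on $e$ being active and marked. By pairwise independence, each other element $f$ of its block is active and marked with probability $x_f/2$. So with probability at least $\frac12$ there is no such $f$, and $e$ is selected whatever the arrival order. The scheme is therefore $\frac1{4c}$-selectable.

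For the prophet inequality, let the elements have pairwise independent non-negative values $V_e$ of finite mean. Let $x_e$ be the probability that $e$ belongs to the maximum-value independent set, with ties broken in a fixed way. Then $x\in P(M)$. Declare $e$ active when $V_e$ is in the top $x_e$-quantile of its distribution, using independent coins at atoms. The expected optimum is at most $\sum_e\mathbf E[V_e\mathbf 1_{e\text{ active}}]$. The bound in the previous paragraph still holds after conditioning on $V_e$, so the scheme earns at least $\frac1{4c}$ of this sum.

Now suppose that (a) fails, so that $\cM$ contains $\PG(r-1,p)$ for every $r$. This matroid has $N=(p^r-1)/(p-1)$ points and is $\lceil N/r\rceil$-colourable. A flat of rank $j\geq2$ has $m=(p^j-1)/(p-1)$ points. A uniformly random one contains a given point with probability $m/N$, and a given pair with probability $m(m-1)/(N(N-1))$.

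Given $b$ and $c$, fix $j$ with $m>bj$, and consider any partition into blocks of size at most $c\lceil N/r\rceil$. The expected number of pairs in the random flat that share a block is at most $m^2c\lceil N/r\rceil/(N-1)$, which is less than $1$ for large $r$. So some flat of rank $j$ meets each block at most once. It is not $b$-colourable, and (b) fails.

Finally, given $j\ge2$, take $r\ge m$ and put $\theta=(m-1)N/(m(N-1))\le1$. Let the active set be the random flat with probability $\theta$, and empty otherwise. Each point is active with probability $\theta m/N$, and each pair with probability $(\theta m/N)^2$, so the points are pairwise independent. The marginals are at most $r/N$, and so lie in the independence polytope. Any scheme selects at most $\theta j$ points in expectation, whereas a $\beta$-selectable scheme selects at least $\beta\theta m$. Thus $\beta\le j/m$, which tends to $0$ as $j$ grows, and (c) fails.
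\end{proof}

\begin{thebibliography}{99}
\bibitem{AKKO} D. Abdolazimi, A. R. Karlin, N. Klein, and S. Oveis Gharan. Matroid partition property and the secretary problem. In \emph{ITCS}, 2023.
\bibitem{AMPSZ} S. Arndt, B. Moseley, K. Pruhs, C. Swamy, and M. Zlatin. Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture. arXiv:2604.03735, 2026.
\bibitem{BDGIT} M. Babaioff, M. Dinitz, A. Gupta, N. Immorlica, and K. Talwar. Secretary problems: weights and discounts. In \emph{SODA}, 2009.
\bibitem{BSY} K. B\'erczi, T. Schwarcz, and Y. Yamaguchi. List coloring of two matroids through reduction to partition matroids. \emph{SIAM J. Discrete Math.} 35, 2021.
\bibitem{DHKMU} J. Davies, M. Hatzel, K. Knauer, R. McCarty, and T. Ueckerdt. Girth in $\mathrm{GF}(q)$-representable matroids. \emph{Bull. Lond. Math. Soc.}, 2025.
\bibitem{DKP} S. Dughmi, Y. H. Kalayci, and N. Patel. Limitations of stochastic selection problems with pairwise independent priors. In \emph{STOC}, 2024.
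\bibitem{FSZ} M. Feldman, O. Svensson, and R. Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.
\bibitem{GGW07} J. Geelen, B. Gerards, and G. Whittle. Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids. \emph{J. Combin. Theory Ser. B} 97, 2007.
\bibitem{GGW15} J. Geelen, B. Gerards, and G. Whittle. The highly connected matroids in minor-closed classes. \emph{Ann. Comb.} 19, 2015.
\bibitem{GW} J. Geelen and G. Whittle. Cliques in dense $\mathrm{GF}(q)$-representable matroids. \emph{J. Combin. Theory Ser. B} 87, 2003.
\bibitem{GHKL} A. Gupta, J. Hu, G. Kehne, and R. Levin. Pairwise-independent contention resolution. In \emph{IPCO}, 2024.
\bibitem{Haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{HN} T. Huynh and P. Nelson. The matroid secretary problem for minor-closed classes and random matroids. \emph{SIAM J. Discrete Math.} 34, 2020.
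\bibitem{IMP} S. Im, B. Moseley, and K. Pruhs. The matroid intersection cover problem. \emph{Oper. Res. Lett.} 49, 2021.
\bibitem{LMP} M. Leichter, B. Moseley, and K. Pruhs. On the impossibility of decomposing binary matroids. \emph{Oper. Res. Lett.} 50, 2022.
\bibitem{Mader} W. Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37, 1972.
\bibitem{Mustafa} N. H. Mustafa. A simple proof of the shallow packing lemma. \emph{Discrete Comput. Geom.} 55, 2016.
\bibitem{Oxley} J. Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.
\bibitem{PS} K. Pashkovich and A. Sayutina. Non-adaptive prophet inequalities for minor-closed classes of matroids. arXiv:2301.01700, 2023.
\bibitem{Singla} S. Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.
\end{thebibliography}

\end{document}
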